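\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Request-Based Gossiping as Fast as the Best Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gossiping computes the average of numbers held by the agents of a network through a sequence of
averages between pairs of neighbors. Its speed depends on which pairs gossip and when, and the
fastest known choices are computed from the whole network. In this paper it is shown that the
agents can find an essentially best choice by themselves while they gossip. We present a randomized
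request-based protocol in which each agent knows only its own degree, sends at most one gossip
value per iteration, and favors the neighbors with which it has exchanged the most. On every graph
and for every initial condition, the protocol matches, to within any fixed relative error, what any
schedule of $T$ gossip or symmetric broadcast averaging steps can achieve, even a schedule chosen
with full knowledge of the graph and the data. It does so in $O(T+\sqrt{T}\,d\log d)$ iterations,
where $d$ is at most the maximum degree. It converges exponentially with time constant
$O(T^*+d^2\log^2d)$, where $T^*$ is the optimal worst case time to halve the error. It therefore
matches the fastest mixing Markov chain, up to an absolute constant and an additive term which does
not depend on the size of the network. We show by example that an additive term of order $d$ is
necessary for every protocol which contacts one neighbor at a time, and that one of order
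$d\sqrt{T}$ is necessary for every such protocol which is deterministic and anonymous.
\end{abstract}

\section{Introduction}

Many tasks in distributed estimation, optimization and load balancing require a group of agents to
agree on a number by talking only to their neighbors \cite{tba,jlm,survey}. The basic task of this
kind is {\em distributed averaging}. There are $n>1$ agents, which are the vertices of a simple,
undirected, connected graph $\A$. Agent $i$ starts with a real number $y_i$, and every agent is to
learn
$$y_{\rm avg}=\frac1n\sum_{i=1}^n y_i .$$

Two families of algorithms solve the problem by repeated local averaging. In a {\em broadcast}
algorithm \cite{xb}, each agent combines the values of all its neighbors at every iteration. In a
{\em gossiping} algorithm \cite{bgps}, each agent averages with at most one neighbor per iteration,
which takes far fewer transmissions. In both families the speed depends heavily on how much each
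edge is used. Local rules such as uniform neighbor selection or Metropolis weights can be slower
than the best choice by a factor as large as the maximum degree, because they do not distinguish an
edge across a bottleneck from an edge inside a cluster.

The best fixed weights, and the best fixed gossip probabilities, solve semidefinite programs
\cite{bdx,bgps}. The optimal spectral gap $\gamma^*$ is that of the fastest mixing Markov chain on
$\A$, and is governed by vertex expansion rather than edge expansion \cite{roch,oz,klt,jpv}. These
programs involve the whole graph. They can be solved in a distributed way \cite{bgps}, but only by
a separate iterative eigenvector computation. Effective resistance weights \cite{can} are optimal
on the barbell graph, and they too must be computed beforehand.

Another approach is to let the current values decide who gossips. Greedy rules, in which an agent
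turns to the neighbor which differs from it most, are studied in
\cite{noot,gge,gmps,verma,costantini}. They improve on uniform selection, by a factor of up to the
maximum degree, but each agent must know the values of all its neighbors. Liu, Mou, Morse, Anderson
and Yu \cite{liu}, building on \cite{alex}, give deterministic request-based protocols which avoid
deadlocks with at most $\frac52n$ transmissions per iteration. Their bound on the time constant is
$O(mn^2)$ for a graph with $m$ edges, and they regard slower convergence than broadcasting as the
price to be expected for gossiping. For rumor spreading, adaptive neighbor selection is known to
overcome bottlenecks \cite{chkm,haeupler}, but these protocols rely on identifiers and long
messages. As far as we know, none of the local averaging rules above has been shown to come within a
constant factor of the best possible schedule on general graphs.

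The aim of this paper is to present a gossiping protocol which does so, apart from an additive term
for finding the right neighbors. Write $d_i$ for the degree of vertex $i$, and set
\begin{equation}\label{dL}
d=\max_{\{i,j\}\ {\rm an\ edge}}\min\{d_i,d_j\},\qquad \Lambda=d\log_2(d+1).
\end{equation}
The protocol uses no identifiers, no information about $\A$ beyond each agent's own degree, and at
most $n$ transmissions per iteration. Its messages contain nothing but gossip values. The results
are as follows.
\begin{itemize}
\item Whatever a schedule of $T$ averaging steps achieves on a given input, the protocol achieves
on that input, up to any fixed relative error, in $O(T+\Lambda\sqrt T)$ iterations
(Theorem~\ref{main}). The schedule may use gossips or broadcasts, may vary with time, and may be
designed for that very input.
\item The protocol converges exponentially with time constant $O(T^*+\Lambda^2)$
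(Theorem~\ref{rate}). Here $T^*\le4/\gamma^*$ is the time which the best schedules need to halve the
error in the worst case. This is optimal up to an absolute constant whenever $T^*\ge\Lambda^2$. If
the desired accuracy $\epsilon$ is known, then $O((T^*+\Lambda\sqrt{T^*})\log\frac1\epsilon)$
iterations suffice (Theorem~\ref{restart}).
\item An additive term of order $d$ is unavoidable. For deterministic anonymous protocols,
including those of \cite{liu}, a term of order $d\sqrt{T^*}$ is unavoidable (Theorem~\ref{lower}).
\end{itemize}
Unlike the protocols of \cite{liu}, ours is randomized. The comparison is with algorithms which form
symmetric convex combinations. Methods which use momentum \cite{linear} can be faster than all of
these and are not considered here.

Several ingredients come from elsewhere. The agents' learning rules are versions of the
reinforcement rules of Cross \cite{cross} and of Erev and Roth \cite{er}, and one of them is analyzed
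with a logarithmic potential of the kind used for adversarial bandits \cite{exp3}. Writing the
current error as a combination of a comparison solution and the algorithm's own past moves is the
device used by DeVore and Temlyakov \cite{dt} for greedy approximation. What is new is the
observation that these fit together. Each agent needs to compete only with its best fixed neighbor,
the costs of learning and of rejected requests can both be charged to the decrease of the squared
error, and these local guarantees add up to a guarantee against every global schedule.

\section{Gossiping}

Agent $i$ holds a {\em gossip variable} $x_i(t)$, with $x(0)=y$, and its set of neighbors is
$\mathcal N_i$. Neighbors $i$ and $j$ {\em gossip} at time $t$ if both replace their values by
$\frac12(x_i(t)+x_j(t))$. The pairs which gossip at any one time must be disjoint, and together they
form a {\em multi-gossip}. All other agents keep their values.

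Adding a constant to every $y_i$ has no effect on the protocol to be studied, so we assume
throughout that $y_{\rm avg}=0$. The squared error at time $t$ is then
$$V(t)=\|x(t)\|^2,$$
where $\|\cdot\|$ is the Euclidean norm. The {\em gap} of the edge $\{i,j\}$ is
$r_{ij}(t)=|x_i(t)-x_j(t)|$. No gap ever exceeds $\osc(y)=\max_iy_i-\min_iy_i$. We put
$a_i(t)=r_{ij}(t)$ if $i$ gossips with $j$ at time $t$, and $a_i(t)=0$ if $i$ does not gossip. A
gossip with gap $r$ lowers $V$ by $r^2/2$ and involves two agents. Hence
\begin{equation}\label{drop}
V(t)-V(t+1)=\tfrac14\|a(t)\|^2 .
\end{equation}
A sum over $\{i,j\}$ will always mean a sum over the edges of $\A$, each counted once.

\subsection{Schedules}

By an {\em averaging matrix} we mean a symmetric, stochastic, positive semidefinite matrix
$W=[w_{ij}]$ such that $w_{ij}=0$ whenever $i\ne j$ are not neighbors. The matrix of a multi-gossip
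is an orthogonal projection and so is an averaging matrix. So is every symmetric stochastic matrix
supported on $\A$ whose diagonal entries are at least $\frac12$. A {\em schedule} of length $T\ge1$
is a sequence $W_1,\ldots,W_T$ of averaging matrices. Every run of a gossiping algorithm is a
schedule, whether the algorithm is centralized, randomized or state dependent.

The {\em halving time} $T^*$ of $\A$ is the least $T$ such that for each $y$ with zero average there
is a schedule of length $T$, which may depend on $y$, with
$\|W_T\cdots W_1y\|\le\frac12\|y\|$. No algorithm whose updates are averaging matrices can halve the
error for all inputs in fewer than $T^*$ iterations.

If $W$ is an averaging matrix and $x'(I-W)x\ge\gamma\|x\|^2$ for all $x$ with zero average, then
repeating $W$ shows that
\begin{equation}\label{gapbound}
T^*\le\lceil(\ln2)/\gamma\rceil .
\end{equation}
Let $\gamma^*\le2$ be the largest value of $1-\lambda_2(W)$ over all symmetric stochastic matrices
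$W$ supported on $\A$, where $\lambda_2$ is the second largest eigenvalue. Applying
(\ref{gapbound}) to $\frac12(I+W)$ gives
$$T^*\le4/\gamma^* .$$
Consequently upper bounds in terms of $T^*$ are also comparisons with the best linear iteration with
symmetric nonnegative weights, and with the best synchronous randomized gossip of \cite{bgps}.

\subsection{Flows}

A {\em flow} $\phi$ assigns real numbers $\phi_{ij}=-\phi_{ji}$ to ordered pairs of neighbors. Its
{\em divergence} and its {\em load} $\theta$ are the vectors with entries
$$(\dv\phi)_i=\sum_{j\in\mathcal N_i}\phi_{ij},\qquad
\theta_i=\sum_{j\in\mathcal N_i}|\phi_{ij}| .$$
For every vector $x$,
\begin{equation}\label{parts}
x'\dv\phi=\sum_{\{i,j\}}\phi_{ij}(x_i-x_j).
\end{equation}
The only property of schedules which we will need is that a short schedule produces a flow with a
small load.

\begin{lemma}\label{flow}
If $z=W_T\cdots W_1y$ for some schedule, then $y=z+\dv\phi$ for a flow whose load satisfies
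$\|\theta\|^2\le2T\|y\|^2$.
\end{lemma}

\pf{Lemma \ref{flow}}
Consider one step $\xi\mapsto W\xi$. The flow $w_{ij}(\xi_i-\xi_j)$ has divergence $\xi-W\xi$. By the
Cauchy--Schwarz inequality, the squared norm of its load is at most
$$\sum_i\sum_jw_{ij}(\xi_i-\xi_j)^2=2\xi'(I-W)\xi\le2\xi'(I-W^2)\xi=2(\|\xi\|^2-\|W\xi\|^2),$$
where we have used the fact that the eigenvalues of $W$ lie in $[0,1]$. These $T$ bounds add up to
at most $2\|y\|^2$. Let $\phi$ be the sum of the $T$ flows. Its load is entrywise at most the sum of
their loads, so a second use of the Cauchy--Schwarz inequality gives the result.
\eop

\section{Request-Based Gossiping}

In request-based gossiping an agent asks a neighbor to gossip, and the neighbor may accept. There
are two decisions to design: whom to ask, and whom to accept. The second is easy, since an agent can
see which of its requesters differs from it most. The first must be made without knowing the
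neighbors' current values, and so it will be learned from past gossips.

\subsection{A Reinforced Protocol}

Agent $i$ stores three things:
\begin{itemize}
\item for each neighbor $j$, the sum $f_{ij}$ of the gaps of all past gossips between $i$ and $j$,
initially $0$;
\item a probability vector $(q_{ij})_{j\in\mathcal N_i}$ which reflects its recent gossips,
initially uniform;
\item the largest gap $g_i$ among its recent gossips, initially $0$.
\end{itemize}
Note that $f_{ij}=f_{ji}$. With $f_i=\sum_jf_{ij}$, the agent's {\em request probabilities} are
\begin{equation}\label{prob}
p_{ij}=\frac13\left(\frac1{d_i}+\frac{f_{ij}}{f_i}+q_{ij}\right),\qquad j\in\mathcal N_i,
\end{equation}
where $f_{ij}/f_i$ is read as $1/d_i$ when $f_i=0$. Let $\Lambda_i=d_i\log_2(d_i+1)$, and let $P_i$
be the smallest power of two which is at least $\Lambda_i^2$.

\medskip\noindent{\bf Protocol R:} Iteration $t=0,1,2,\ldots$ consists of four steps, which all
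agents carry out in parallel. All random choices are independent.
\begin{enumerate}
\item {\bf Requests:} Agent $i$ tosses a fair coin to become either a {\em requester} or a
{\em listener}. A requester picks one neighbor $j$, with probability $p_{ij}$, and sends it
$x_i(t)$.
\item {\bf Acceptances:} A listener which has received requests accepts one with the largest gap,
breaking ties by a fixed ordering of its neighbors. It sends its own value to that requester.
Requesters accept nothing.
\item {\bf Gossip variable and memory updates:} A listener and the requester it has accepted gossip.
If agent $i$, in either role, has gossiped with $k$ and $a=a_i(t)>0$, then it makes the following
assignments in turn:
$$f_{ik}\leftarrow f_{ik}+a,\qquad g_i\leftarrow\max\{g_i,a\},\qquad
\eta\leftarrow\frac{a}{2d_ig_i},$$
$$q_{ik}\leftarrow(1-\eta)q_{ik}+\eta,\qquad q_{ij}\leftarrow(1-\eta)q_{ij}\quad(j\ne k).$$
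\item {\bf Reset:} If $t+1$ is a multiple of $P_i$, agent $i$ sets $g_i$ to $0$.
\end{enumerate}

\noindent{\bf Transmissions required:} A requester sends one message and a listener sends at most
one. An iteration thus takes at most $n$ transmissions, each carrying a single gossip value. This
compares with $\frac52n$ for the protocols of \cite{liu} and $\sum_id_i$ for broadcasting.

\medskip
Multiplying $y$ by a positive constant multiplies $x$, $f$ and $g$ by that constant and changes
nothing else, so we may normalize $\|y\|$ as we please. We write $f_{ij}(t)$, $p_{ij}(t)$ and so on
for values at the start of iteration $t$, and $\E_t$ for expectation conditioned on the history up
to that moment.

No agent both places and accepts a request in one iteration, so agents never wait for each other.
Requests can still be rejected. The next lemma says that a rejection does no harm, because the agent
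which rejects a request makes at least as much progress with someone else.

\begin{lemma}\label{contention}
For each $t$ and each ordered pair of neighbors $(i,j)$ there is a number
$\sigma_{ij}(t)\in[0,\frac12]$, determined by the history, with the following properties. The
conditional probability that $i$ places a request with $j$ and is accepted is
$\frac12p_{ij}\sigma_{ij}$, and for $k=1,2$,
\begin{equation}\label{cont}
r_{ij}^k\le2\sigma_{ij}r_{ij}^k+2\,\E_ta_j^k,\qquad\quad
\sum_{j\in\mathcal N_i}p_{ij}\sigma_{ij}r_{ij}^k\le2\,\E_ta_i^k .
\end{equation}
\end{lemma}

\pf{Lemma \ref{contention}}
Let $\sigma_{ij}$ be the conditional probability that $j$ is a listener and receives no request from
an agent which it would prefer to $i$. This event depends only on the random choices of agents other
than $i$. That gives the stated probability of acceptance, and the second inequality follows from
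it. With probability $\frac12-\sigma_{ij}$, agent $j$ is a listener and does receive a preferred
request, in which case $a_j\ge r_{ij}$. Thus $\E_ta_j^k\ge(\frac12-\sigma_{ij})r_{ij}^k$, which is
the first inequality.
\eop

A first consequence is that the protocol is never slower, beyond a constant factor, than
broadcasting with Metropolis weights. Let $\gamma_M>0$ be the second smallest eigenvalue of the
Laplacian of $\A$ with edge weights $1/\max\{d_i,d_j\}$.

\begin{proposition}\label{metro}
Under Protocol R, $\E_tV(t+1)\le(1-\gamma_M/28)V(t)$ for all $t$. In particular, with probability
one there is no deadlock and $V(t)\to0$ exponentially fast.
\end{proposition}

\pf{Proposition \ref{metro}}
By (\ref{cont}) with $k=2$ and the bound $1/d_i\le3p_{ij}$,
$$2\gamma_MV(t)\le\sum_i\sum_{j\in\mathcal N_i}\frac{r_{ij}^2}{\max\{d_i,d_j\}}
\le\sum_i\sum_{j\in\mathcal N_i}\left(6p_{ij}\sigma_{ij}r_{ij}^2+\frac{2\,\E_ta_j^2}{d_j}\right)
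\le14\,\E_t\|a(t)\|^2 .$$
Now apply (\ref{drop}). The last statement follows from Markov's inequality and the Borel--Cantelli
lemma.
\eop

\subsection{Comparison with an Arbitrary Schedule}

The main result of the paper is as follows.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose that all $n$ agents use
Protocol R. Then for every connected graph $\A$, every input $y$ with zero average, every schedule
$W_1,\ldots,W_T$ and every $t\ge1$,
$$\E\|x(t)\|^2\le\|W_T\cdots W_1y\|^2+
\left(\frac{C\,(T+\Lambda\sqrt T)}{t}\right)^{1/64}\|y\|^2 .$$
\end{theorem}

No attempt has been made to optimize $C$ or the exponent. Theorem \ref{main} will follow from a
slightly stronger statement about flows. We write $\|\theta\|_1=\sum_i\theta_i$.

\begin{proposition}\label{flowform}
Suppose that $\|y\|=1$ and $y=z+\dv\phi$, where $\phi$ is a flow with load $\theta$. Let
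$\kappa=\min\{\|\theta\|,\ \|\theta\|_1\osc(y)\}$, and let $T_0\ge1$ satisfy
$T_0\ge\|\theta\|^2+\Lambda\kappa$. Then under Protocol R,
$$\E V(t)\le\|z\|^2+(10^8\,T_0/t)^{1/64},\qquad t\ge1 .$$
\end{proposition}

The proof has three parts. We first bound the error by the gaps on two kinds of edges: those used by
$\phi$ and those which the protocol has itself used. We then show that the second term in
(\ref{prob}) controls the gaps of the second kind. Finally we show that the first and third terms
control the gap of every fixed edge.

Some notation is needed. For an integer $\tau\ge1$, set
$$F_i=\sum_{t<\tau}a_i(t),\qquad D_i=\sum_{t<\tau}a_i(t)^2,\qquad b_i=\max_{t<\tau}a_i(t).$$
By the Cauchy--Schwarz inequality and (\ref{drop}),
\begin{equation}\label{budget}
F_i\le\sqrt{\tau D_i},\qquad b_i\le\sqrt{D_i},\qquad\sum_iD_i=4\,(V(0)-V(\tau)).
\end{equation}

\begin{lemma}\label{basic}
If $x(0)=z+\dv\phi$, then for every $t$,
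$$V(t)-\|z\|^2\le\sum_{\{i,j\}}\big(2|\phi_{ij}|+f_{ij}(t)-f_{ij}(0)\big)\,r_{ij}(t).$$
\end{lemma}

\pf{Lemma \ref{basic}}
A gossip with gap $r$ moves the amount $r/2$ across its edge. Hence $x(0)-x(t)=\dv\psi$ for a flow
$\psi$ with $|\psi_{ij}|\le\frac12(f_{ij}(t)-f_{ij}(0))$, and so $x(t)=z+\dv(\phi-\psi)$. Take the
inner product with $x(t)$, and use (\ref{parts}) together with
$x(t)'z\le\frac12(V(t)+\|z\|^2)$.
\eop

\begin{lemma}\label{own}
Under Protocol R,
$$\E\sum_{t<\tau}\sum_{\{i,j\}}f_{ij}(t)\,r_{ij}(t)\le\tfrac72\,\E\|F\|^2 .$$
\end{lemma}

\pf{Lemma \ref{own}}
By (\ref{prob}), $f_{ij}\le3f_ip_{ij}$. Using (\ref{cont}) with $k=1$ and the symmetry
$f_{ij}=f_{ji}$, we get
$$2\sum_{\{i,j\}}f_{ij}r_{ij}\le\sum_i\sum_{j\in\mathcal N_i}
\big(6f_ip_{ij}\sigma_{ij}r_{ij}+2f_{ij}\E_ta_j\big)\le14\sum_if_i\,\E_ta_i .$$
Since $f_i(t+1)=f_i(t)+a_i(t)$, we have $2f_i(t)a_i(t)\le f_i(t+1)^2-f_i(t)^2$. Sum over $t$, noting
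that $f_i(0)=0$ and $f_i(\tau)=F_i$.
\eop

For the third part, call a process $\omega(t)$ a {\em weight} if it is nonnegative and nondecreasing
and $\omega(t)$ is determined by the history up to the start of iteration $t$. Let
$P=\max\{P_i:d_i\le d\}$, so that $P<2\Lambda^2$. Since the $P_i$ are powers of two, every agent with
$d_i\le d$ has $g_i=0$ at each multiple of $P$.

\begin{proposition}\label{regret}
Let $\omega_{ij}(t)=\omega_{ji}(t)$ be a weight for each edge, and put
$\omega_i=\sum_{j\in\mathcal N_i}\omega_{ij}(\tau)$. Then under Protocol R,
$$\E\sum_{t<\tau}\sum_{\{i,j\}}\omega_{ij}(t)\,r_{ij}(t)\le
\E\sum_i\omega_i\left(108\sqrt{\tau D_i}+72\,\Lambda b_i\right).$$
The same is true if time is counted from any multiple of $P$ and $\E$ is conditioned on the earlier
history.
\end{proposition}

This rests on the following lemma, in which $s_+=\max\{s,0\}$. Its proof makes no assumption about
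the initial values of $f$ and $q$, so time may again be counted from any multiple of $P$.

\begin{lemma}\label{learn}
Let $d_i\le d$, let $j\in\mathcal N_i$, and let $\omega(t)$ be a weight. Put
$G_i=\sum_{t<\tau}(a_i(t)-g_i(t))_+$. Then
$$\E\sum_{t<\tau}\omega(t)\,\sigma_{ij}(t)\,r_{ij}(t)\le
18\,\E\big[\omega(\tau)(F_i+2\Lambda_iG_i)\big].$$
\end{lemma}

\pf{Lemma \ref{learn}}
Define
$$u(t)=q_{ij}(t)+\frac1{d_i},\qquad\ell(t)=\ln\frac{d_i+1}{d_i\,u(t)},\qquad
\Phi(t)=d_i\,g_i(t)\,\ell(t).$$
Then $0\le d_i\ell(t)\le\Lambda_i$. Since $g_i(0)=0$ and $G_i$ is the sum of all the increases of
$g_i$ in step 3, we have $0\le\Phi(t)\le\Lambda_iG_i$ for $t\le\tau$. Let $\chi(t)$ be $1$ if $i$
gossips with $j$ at time $t$, and $0$ otherwise. We claim that
\begin{equation}\label{drift}
\frac{\chi(t)a_i(t)}{3u(t)}\le a_i(t)+\Lambda_i\,(a_i(t)-g_i(t))_++\Phi(t)-\Phi(t+1).
\end{equation}

A reset can only lower $\Phi(t+1)$, so the claim is clear if $a_i(t)=0$. Suppose that $a=a_i(t)>0$,
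and write $u=u(t)$, $\chi=\chi(t)$, $\bar g=\max\{g_i(t),a\}$ and $\eta=a/(2d_i\bar g)$. Step 3 gives
$$u(t+1)\ge(1-\eta)u+\chi\eta\ge(1-\eta)\,u\,(1+\chi\eta/u).$$
Both $\eta$ and $\eta/u$ are at most $\frac12$. On $[0,\frac12]$ we have $\ln(1-s)\ge-2s$ and
$\ln(1+s)\ge\frac23s$. Therefore
$$\ell(t+1)-\ell(t)\le2\eta-\frac{2\chi\eta}{3u}.$$
It follows that
\begin{align*}
\Phi(t+1)-\Phi(t)&\le d_i\bar g\,(\ell(t+1)-\ell(t))+d_i\ell(t)\,(\bar g-g_i(t))\\
&\le a-\frac{\chi a}{3u}+\Lambda_i(a-g_i(t))_+ ,
\end{align*}
which is (\ref{drift}).

Multiply (\ref{drift}) by $\omega(t)$ and sum over $t<\tau$. The first two terms on the right
contribute at most $\omega(\tau)(F_i+\Lambda_iG_i)$. Summation by parts bounds the rest by
$$\omega(0)\Phi(0)+\sum_{t=1}^{\tau-1}(\omega(t)-\omega(t-1))\,\Phi(t)\le\omega(\tau)\Lambda_iG_i .$$
On the left, Lemma \ref{contention} and the bound $p_{ij}\ge u/3$ give
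$$\E_t\frac{\chi a_i}{3u}\ge\frac{p_{ij}\sigma_{ij}r_{ij}}{6u}\ge\frac{\sigma_{ij}r_{ij}}{18}.$$
Taking expectations completes the proof.
\eop

\pf{Proposition \ref{regret}}
Let $d_i\le d$. The resets of agent $i$ cut the interval $[0,\tau)$ into periods, and $G_i$ is the
sum over these periods of the largest value of $a_i$ in each. The first period contributes at most
$b_i$. There are at most $\tau/P_i\le\tau/\Lambda_i^2$ further periods, and by the Cauchy--Schwarz
inequality they contribute at most $\sqrt{\tau D_i}/\Lambda_i$ in total. Hence
$$\Lambda_iG_i\le\Lambda b_i+\sqrt{\tau D_i}.$$
By (\ref{dL}), every edge $\{i,j\}$ has an endpoint, say $i$, with $d_i\le d$. By (\ref{cont}),
Lemma \ref{learn} and (\ref{budget}),
\begin{align*}
\E\sum_{t<\tau}\omega_{ij}(t)r_{ij}(t)
&\le\E\big[\omega_{ij}(\tau)\,(36F_i+72\Lambda_iG_i+2F_j)\big]\\
&\le\E\Big[\omega_{ij}(\tau)\Big(108\sqrt{\tau D_i}+72\Lambda b_i+2\sqrt{\tau D_j}\Big)\Big].
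\end{align*}
Summing over the edges gives the result.
\eop

The three parts can now be combined.

\pf{Proposition \ref{flowform}}
Let $h(t)=\E V(t)-\|z\|^2$. This function is nonincreasing and at most $1$. Sum the inequality of
Lemma \ref{basic} over $t<\tau$, and apply Lemma \ref{own} and Proposition \ref{regret}, the latter
with the constant weights $2|\phi_{ij}|$. This gives
$$\tau h(\tau)\le\E\sum_i\theta_i\left(216\sqrt{\tau D_i}+144\Lambda b_i\right)+\tfrac72\E\|F\|^2 .$$
By (\ref{budget}) we have $\sum_i\theta_i\sqrt{D_i}\le2\|\theta\|$. Since also $b_i\le\osc(y)$, we
have $\sum_i\theta_ib_i\le2\kappa$. The first term is therefore at most
$432\sqrt{T_0\tau}+288T_0$, and so
\begin{equation}\label{master}
\tau h(\tau)\le720\sqrt{T_0\tau}+\tfrac72\,\E\|F\|^2\qquad\mbox{for all }\tau\ge T_0 .
\end{equation}

Next we bound $\|F\|$. Because $\sum_{t<\tau}(t+1)^{-1/2}\le2\sqrt\tau$,
$$\|F\|^2\le\Big(\sum_{t<\tau}\|a(t)\|\Big)^2\le2\sqrt\tau\sum_{t<\tau}\sqrt{t+1}\,\|a(t)\|^2 .$$
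By (\ref{drop}) and summation by parts, $\E\|F\|^2\le8\sqrt\tau\,S$, where
$$S=\sum_{t<\tau}\sqrt{t+1}\,(h(t)-h(t+1))=\sum_{t<\tau}(\sqrt{t+1}-\sqrt t)\,(h(t)-h(\tau)).$$

Put $\alpha=\frac1{64}$ and $T_1=10^8T_0$. Suppose that the proposition is false, and let $\tau\ge1$
be the first time at which $h(\tau)>(T_1/\tau)^\alpha$. Then $\tau>T_1$, because $h\le1$. Moreover
$h(t)\le(\tau/t)^\alpha h(\tau)$ for $1\le t<\tau$. The term of $S$ with $t=0$ is at most $1$. For
the others we use $\sqrt{t+1}-\sqrt t\le1/(2\sqrt t)$ and compare with the integral of a decreasing
function:
$$S\le1+h(\tau)\int_0^\tau\frac{(\tau/s)^\alpha-1}{2\sqrt s}\,ds
=1+\frac{2\alpha}{1-2\alpha}\sqrt\tau\,h(\tau)=1+\frac{\sqrt\tau\,h(\tau)}{31}.$$
Substitution in (\ref{master}) gives
$$\tau h(\tau)\le748\sqrt{T_0\tau}+\tfrac{28}{31}\,\tau h(\tau).$$
Thus $h(\tau)\le7730\sqrt{T_0/\tau}<(T_1/\tau)^{1/2}<(T_1/\tau)^\alpha$, a contradiction.
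\eop

\pf{Theorem \ref{main}}
We may assume that $\|y\|=1$. By Lemma \ref{flow}, Proposition \ref{flowform} applies with
$z=W_T\cdots W_1y$ and $T_0=2(T+\Lambda\sqrt T)$.
\eop

Proposition \ref{flowform} is stronger than Theorem \ref{main} when the flow follows short paths.
Consider the barbell graph, in which two cliques of size $n/2$ are joined by one edge, with
$y_i=1/\sqrt n$ on one clique and $y_i=-1/\sqrt n$ on the other. An averaging step moves at most
$2/\sqrt n$ across the bridge, so every schedule needs $\Omega(n)$ steps to halve the error. Uniform
neighbor selection uses the bridge with probability $O(1/n)$ and needs $\Omega(n^2)$ steps. Now take
$z=0$, and let $\phi$ carry each agent's value directly to its own end of the bridge and the total
across it. Then $\|\theta\|^2\le2n+1$ and $\kappa\le6$. Hence Protocol R reaches any fixed accuracy
in $O(n\log n)$ iterations.

\subsection{Convergence Rate}

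We turn to the rate of exponential convergence. The resets in step 4 were included for this purpose.
They allow the agents to keep learning as the gaps shrink.

\begin{theorem}\label{rate}
There is an absolute constant $c>0$ such that, under Protocol R, for every connected graph and every
input,
$$\E V(t)\le2\exp\left(-\frac{c\,t}{T^*+\Lambda^2}\right)V(0),\qquad t\ge0 .$$
In particular the time constant is $O(1/\gamma^*+\Lambda^2)$.
\end{theorem}

\pf{Theorem \ref{rate}}
Let $\tau$ be the least multiple of $P$ with $\tau\ge\max\{2T^*,\Lambda^2\}$. Then
$\tau\le2T^*+3\Lambda^2$. Since $V$ is nonincreasing, it suffices to show that
\begin{equation}\label{contract}
\E_{t_0}V(t_0+\tau)\le(1-10^{-7})\,V(t_0)
\end{equation}
whenever $t_0$ is a multiple of $\tau$.

Condition on the history up to $t_0$ and count time from $t_0$. We may assume that $V(0)=1$. Put
$v=\E V(\tau)$. By the definition of $T^*$ and Lemma \ref{flow}, $x(0)=z+\dv\phi$ with
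$\|z\|\le\frac12$ and $\|\theta\|^2\le2T^*\le\tau$. Apply Proposition \ref{regret} to the weights
$$\omega_{ij}(t)=2|\phi_{ij}|+f_{ij}(t)-f_{ij}(0).$$
For these weights $\omega_i=2\theta_i+F_i$, so $\|\omega\|\le4\sqrt\tau$ by (\ref{budget}). Also
$\Lambda b_i\le\sqrt{\tau D_i}$, because $\tau\ge\Lambda^2$. Lemma \ref{basic}, Proposition
\ref{regret} and Jensen's inequality now give
$$\tau\left(v-\tfrac14\right)\le180\sqrt\tau\;\E\sum_i\omega_i\sqrt{D_i}
\le720\,\tau\,\E\Big(\sum_iD_i\Big)^{1/2}\le1440\,\tau\sqrt{1-v}.$$
Thus either $v\le\frac34$ or $1-v\ge2880^{-2}$. In both cases (\ref{contract}) holds.
\eop

To illustrate, place $L$ cliques of size $k\ge2$ in a row and join consecutive cliques by perfect
matchings. Putting weight $\frac18$ on the matching edges and $\frac1{4k}$ on the clique edges gives
$T^*=O(L^2)$ by (\ref{gapbound}). Uniform gossiping and Metropolis broadcasting give every edge
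weight $O(1/k)$ and have time constant $\Omega(kL^2)$. Protocol R has the optimal time constant
$O(L^2)$ as soon as $L\ge k\log k$.

When $T^*<\Lambda^2$, the additive term can be reduced if the agents know the desired accuracy
$\epsilon\in(0,\frac12]$. By a {\em run} of length $\tau$ we mean $\tau$ iterations of Protocol R,
started from the current gossip values with all memories and clocks reinitialized.

\medskip\noindent{\bf Protocol R$_\epsilon$:} For $k=0,1,2,\ldots$ in turn, the agents perform
$\lceil75\ln(1/\epsilon)\rceil$ runs of length $2^k$.

\begin{theorem}\label{restart}
There is an absolute constant $C$ such that, under Protocol R$_\epsilon$, for every connected graph
and every input, $\|x(t)\|\le\epsilon\|y\|$ with probability at least $1-\epsilon$ whenever
$$t\ge C\,(T^*+\Lambda\sqrt{T^*})\ln(1/\epsilon).$$
\end{theorem}

\pf{Theorem \ref{restart}}
Put $T_0=2(T^*+\Lambda\sqrt{T^*})$, and consider a run of length $\tau\ge10^8T_0$ which starts with
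$V=1$. Let $v$ be the expected value of $V$ at its end. By Lemma \ref{flow}, inequality
(\ref{master}) holds for some $z$ with $\|z\|\le\frac12$. By (\ref{budget}),
$\E\|F\|^2\le4\tau(1-v)$. Hence
$$v-\tfrac14\le0.072+14(1-v),$$
which implies that $v\le\frac{24}{25}$.

Let $k$ be least with $2^k\ge10^8T_0$. After the runs of length $2^k$ we have
$\E V\le\epsilon^3V(0)$. These runs end before time
$2^{k+1}\lceil75\ln(1/\epsilon)\rceil=O(T_0\ln(1/\epsilon))$. The theorem follows from Markov's
inequality and the monotonicity of $V$.
\eop

\subsection{The Cost of Finding the Right Neighbors}

It remains to ask whether the additive terms are necessary. Suppose that agent $i$ refers to its
edges by {\em port numbers} $1,\ldots,d_i$, and cannot tell which neighbor lies behind a port until
that edge has been used. In a {\em one-contact protocol}, each agent selects at most one of its
ports per iteration. Arbitrary messages may be exchanged over the selected edges, and values change
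only by gossips over selected edges. The protocol is {\em anonymous} if all agents run the same
program and have no identifiers. Protocol R is an anonymous one-contact protocol. So are the
deterministic protocols of \cite{liu}, with queues initialized in port order.

\begin{theorem}\label{lower}
\begin{enumerate}
\item[(a)] For each $d\ge20$ there is a graph with parameter $d$ and with $T^*$ bounded by an
absolute constant, and an input, for which the following holds. For every one-contact protocol, even
a randomized one with identifiers, there is a port numbering such that $\E V(t)\ge\frac12V(0)$ for
all $t\le d/20$.
\item[(b)] For each odd $d\ge7$, each $L\ge1$ and each deterministic anonymous one-contact protocol,
there are a $d$-regular graph with $T^*\le7L^2$, a port numbering and an input such that
$V(t)>\frac14V(0)$ for all $t\le dL/7$.
\end{enumerate}
\end{theorem}

\pf{Theorem \ref{lower}(a)}
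There is a constant $\beta>0$ for which there are arbitrarily large $3$-regular graphs whose
Laplacians have second smallest eigenvalue at least $\beta$ \cite{hlw}. Let $\mathbb H$ be such a
graph with $N\ge4d^2$ vertices, and note that $N$ is even. Form $\A$ by adding $d-3$ {\em hubs}, each
adjacent to every vertex of $\mathbb H$. The vertices of $\mathbb H$ then have degree $d$, so $\A$
has parameter $d$.

Let $W$ have weight $\frac1{12}$ on the edges of $\mathbb H$ and $\frac1{2N}$ on the other edges. Its
diagonal entries are at least $\frac12$. If $\mu$ is the mean of $x$ over $\mathbb H$, then
$$x'(I-W)x\ge\frac\beta{12}\sum_{i\in\mathbb H}(x_i-\mu)^2+\frac12\sum_{i\notin\mathbb H}(x_i-\mu)^2 .$$
When $x$ has zero average, $\|x-\mu\mathbf 1\|\ge\|x\|$. So $T^*$ is bounded, by (\ref{gapbound}).

Give half of the agents of $\mathbb H$ the value $1$ and the other half $-1$, and give the hubs the
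value $0$. Number the ports of the agents of $\mathbb H$ independently and uniformly at random. Let
$t=\lfloor d/20\rfloor$, and consider the first $t$ iterations. Call an agent of $\mathbb H$
{\em touched} once a hub has selected the edge to it or has gossiped with it. At most $2dt$ agents
are touched.

Suppose that an agent which is not yet touched selects a port. At most $t+3$ of its edges have been
used so far. Given the history, its unused edges are assigned uniformly to its unused ports. The
probability that it selects an unused edge of $\mathbb H$ is therefore at most
$3/(d-t-3)\le15/(4d)$. The expected number of edges of $\mathbb H$ first used in this way is at most
$15Nt/(4d)\le3N/16$. Every other used edge of $\mathbb H$ has a touched endpoint.

An agent of $\mathbb H$ changes its value only if it is touched or lies on a used edge of
$\mathbb H$. The expected number which do so is at most $\frac38N+8dt<\frac12N$. Since $V(0)=N$, we
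get $\E V(t)\ge\frac12V(0)$ on average over port numberings, and hence for at least one of them.
\eop

\pf{Theorem \ref{lower}(b)}
The argument is a symmetry argument in the manner of \cite{angluin}. Since $d$ is odd, the edges of
the complete graph $\mathbb K$ on $d+1$ vertices can be colored with $d$ colors so that each color
forms a perfect matching. Given colors $c_1,\ldots,c_{l-1}$, with consecutive ones distinct, build a
graph $\mathbb B_l$ from $l$ copies of $\mathbb K$, called {\em layers}, as follows. For each $k<l$,
delete the edges of color $c_k$ from layers $k$ and $k+1$, and join corresponding vertices of these
two layers by new edges of color $c_k$. Each vertex then has one edge of each color, and we use the
colors as port numbers. Our graph will be $\A=\mathbb B_{2L}$, with the value $1$ on the first $L$
layers and $-1$ on all later layers.

We first bound $T^*$. Let $W$ have weight $\frac18$ on the edges between layers and
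$\frac1{4(d+1)}$ on the edges within layers, so that its diagonal entries are at least $\frac12$.
Each layer is $\mathbb K$ less at most two perfect matchings. The second smallest eigenvalue of its
Laplacian is thus at least $d-3\ge\frac12(d+1)$. The corresponding eigenvalue for a path on $2L$
vertices is $4\sin^2\frac\pi{4L}\ge1/L^2$. Let $x$ have zero average, and let $\mu_k$ be its mean on
layer $k$. Then
$$x'(I-W)x\ge\frac18\sum_k\sum_{i\in{\rm layer}\ k}(x_i-\mu_k)^2+\frac{d+1}{8L^2}\sum_k\mu_k^2
\ge\frac{\|x\|^2}{8L^2}.$$
By (\ref{gapbound}), $T^*\le7L^2$, whatever the colors are.

We now choose the colors. In each $\mathbb B_l$, all agents of a layer are always in the same state.
Indeed they start so, and through any given port they all face agents of one and the same layer. We
will compare with an isolated copy of $\mathbb K$ in which every value is $-1$. Put $s=(d-3)/2$ and
$t_k=(k-L)s$. Choose $c_1,\ldots,c_{L-1}$ arbitrarily, with consecutive ones distinct. For
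$k=L,\ldots,2L-1$ in turn, choose $c_k\ne c_{k-1}$ to be a port which is selected neither by layer
$k$ of $\mathbb B_k$ nor by the agents of $\mathbb K$ in any iteration $t$ with $t_k\le t<t_{k+1}$.
At most $2s+1<d$ colors are excluded, so this is possible.

\medskip\noindent{\bf Claim:} If $L\le k<l\le2L$, then up to time $t_{k+1}$ the first $k$ layers of
$\mathbb B_l$ behave as in $\mathbb B_k$, and the later layers behave as $\mathbb K$.

\medskip
To see this, use induction on $k$, and compare $\mathbb B_l$ message by message with the disjoint
union of $\mathbb B_k$ and $l-k$ copies of $\mathbb K$. The two networks differ only in where the
ports $c_k,\ldots,c_{l-1}$ of the layers they join lead. For $c_{k+1},\ldots,c_{l-1}$ this makes no
difference, because all the agents concerned are in the same state. Before time $t_k$ the same is
true of $c_k$, because layer $k$ of $\mathbb B_k$ behaves as $\mathbb K$ by the inductive hypothesis.
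For $k=L$ there are no such times. From $t_k$ until $t_{k+1}$, the port $c_k$ is not selected by
either layer. This proves the claim.

Take $l=2L$ and $k=L+\lceil L/2\rceil-1$. At time $t_{k+1}=\lceil L/2\rceil s\ge dL/7$, more than
$L/2$ of the $2L$ layers still have the value $-1$. Hence $V(t_{k+1})>\frac14V(0)$.
\eop

\section{Concluding Remarks}

A request-based protocol has been presented in which agents learn whom to ask from their own past
gossips. With at most one transmission per agent per iteration, it converges as fast as the best
gossip or symmetric broadcast schedule, up to an absolute constant and an additive term. On graphs
with $T^*\ge\Lambda^2$, therefore, neither broadcasting nor knowledge of the graph is worth more than
a constant factor. The constants obtained here are large and are surely far from the truth.

Two questions are left open. For randomized protocols, the necessary additive term has been located
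only between $d$ and $\sqrt{T^*}\,d\log d$. For deterministic anonymous protocols, Theorem
\ref{lower} shows that $T^*+d\sqrt{T^*}$ cannot be improved as a general bound, but we do not know
whether it can be attained. Our proofs use randomness in an essential way, to ensure that an edge is
not tried only at times when its gap happens to be small.

\end{document}
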